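\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[Multiplier weak-type inequalities]
{A Short Proof of the Multiplier Weak-Type Characterization for the Maximal and Fractional Maximal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B25}

\begin{abstract}
Answering a question of Muckenhoupt and Wheeden for $p>1$, Sweeting proved that $f\mapsto w^{1/p}Mf$ is bounded from $L^p(w)$ to $L^{p,\infty}$ exactly when $w\in A_p^*$, and obtained the analogous theorem for fractional maximal operators. We give a shorter proof of both results, with the same powers of the weight characteristics. It uses no reverse H\"older or $A_\infty$ property, no Calder\'on--Zygmund decomposition and no sparse family. We estimate one level set by Chebyshev's inequality and a Vitali covering, and then integrate over the level. The fractional case follows by H\"older's inequality.
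\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the inequality
\begin{equation}\label{eq:mult}
|\{x\in\rn: w(x)^{\frac1p}Mf(x)>\tau\}|\le \frac{C}{\tau^p}\int_\rn |f|^pw\,dx,\qquad \tau>0,
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator. Because the weight multiplies $Mf$ and the level set is measured with Lebesgue measure, \eqref{eq:mult} is called a \emph{multiplier weak-type inequality}. Muckenhoupt and Wheeden \cite{MW} proved it on the line for $A_p$ weights. They also saw that it holds for some weights outside $A_p$, such as $|x|^{-1}$, found a necessary condition, and asked for a characterization. The estimate for $A_p$ weights on $\rn$ is due to Cruz-Uribe, Martell and P\'erez \cite{CMP}.

Such inequalities have since become part of the theory of matrix weights \cite{CIMPR}, and their dependence on the $A_p$ characteristic has been studied in \cite{CS,LLORR,BYY}. For $p>1$, the characterization problem was solved by Sweeting \cite{S}. His weight classes were subsequently used by Wang \cite{W} in the study of fractional integrals, and Wang and Zhang \cite{WZ} extended the characterization to other Lorentz target spaces. We give a new proof of Sweeting's two theorems, which read as follows.

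\begin{theorem}\label{thm:main}
Let $1<p<\infty$. A weight $w$ satisfies
\[
\|w^{\frac1p}Mf\|_{L^{p,\infty}}\le C\|f\|_{L^p(w)}
\]
for some $C<\infty$ and all $f\in L^p(w)$ if and only if $w\in A_p^*$.
\end{theorem}

\begin{theorem}\label{thm:frac}
Let $0<\alpha<n$, $1<p<\frac n\alpha$ and $\frac1q=\frac1p-\frac\alpha n$. A weight $w$ satisfies
\begin{equation}\label{eq:frac}
\|wM_\alpha f\|_{L^{q,\infty}}\le C\|f\|_{L^p(w^p)}
\end{equation}
for some $C<\infty$ and all $f\in L^p(w^p)$ if and only if $w\in A_{p,q}^*$.
\end{theorem}

The substance of both theorems is sufficiency. The proof in \cite{S}, which is in the style of Christ and Fefferman \cite{CF}, has three stages. H\"older's inequality in Lorentz spaces is first used to establish an $A_\infty$ estimate for $\sigma=w^{1-p'}$. The Calder\'on--Zygmund cubes of $f$ at all heights $a^k$ are then collected into a sparse family. Finally, the $A_\infty$ estimate transfers sparseness from Lebesgue measure to $\sigma\,dx$, so that the maximal theorem for $\sigma\,dx$ applies. All three stages are repeated for $M_\alpha$.

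Of these ingredients we keep only the maximal theorem for $\sigma\,dx$, which requires no Muckenhoupt condition. Our starting point is the identity
\[
\int_\rn\log^+(w^{\frac1p}Mf)\,dx=\int_0^\infty|\{w^{-\frac1p}<\lambda<Mf\}|\,\frac{d\lambda}{\lambda}.
\]
Each set on the right is estimated on its own, using the fact that $w$ is at most twice its weak $L^1$ average on half of any cube. Cubes belonging to different levels are never compared, and no preliminary lemma about $A_p^*$ is needed. Theorem~\ref{thm:frac} is then deduced from Theorem~\ref{thm:main}.

\begin{remark}
Three devices below are borrowed. The use of the centered $\sigma$-maximal function, together with the weight condition on a tripled cube, comes from Lerner's proof \cite{L} of the Muckenhoupt--Buckley theorem \cite{B}. That proof also uses the maximal operator of the measure $w\,dx$, which need not be locally finite when $w\in A_p^*$; the level set argument takes its place. The pointwise reduction of $M_\alpha$ to $M$ is a weighted form of an inequality of Gorosito, Pradolini and Salinas \cite{GPS}. Necessity is proved by the usual testing argument, as in \cite{MW,S}.
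\end{remark}

Section~\ref{sec:prelim} contains the definitions and the two classical facts that we quote. Necessity is proved in Section~\ref{sec:nec} and sufficiency in Section~\ref{sec:suff}.

\section{Preliminaries}\label{sec:prelim}

Cubes are open, with sides parallel to the axes, and $3Q$ is the cube concentric with $Q$ with three times its side length. A weight is any measurable function $w:\rn\to[0,\infty]$, and we adopt the convention $0\cdot\infty=0$. We write $w(E)=\int_Ew\,dx$, $\avg{f}_Q=|Q|^{-1}\int_Qf\,dx$ and $p'=\frac p{p-1}$. Constants implied by $\lesssim$ depend only on $n$ and the exponents. The weak $L^r$ quasi-norm is
\[
\|f\|_{L^{r,\infty}}=\sup_{\tau>0}\tau|\{|f|>\tau\}|^{\frac1r},
\qquad\text{so that}\qquad
\|f\|_{L^{r,\infty}}^r=\||f|^r\|_{L^{1,\infty}}.
\]

\subsection{Maximal operators and coverings}
For $0\le\alpha<n$, let
\[
M_\alpha f(x)=\sup_{Q\ni x}|Q|^{\frac\alpha n}\avg{|f|}_Q,\qquad M=M_0.
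\]
For a locally integrable weight $\sigma$ that is positive a.e., let
\[
M_\sigma^cg(x)=\sup_P\frac1{\sigma(P)}\int_P|g|\sigma\,dy,
\]
where $P$ ranges over the cubes centered at $x$. The centered maximal theorem \cite[Section~7.1]{G} states that, for every such $\sigma$ and $1<p<\infty$,
\begin{equation}\label{eq:max}
\int_\rn(M_\sigma^cg)^p\sigma\,dx\le C_{n,p}\int_\rn|g|^p\sigma\,dx.
\end{equation}
We also use the finite Vitali lemma: every finite family of cubes has a pairwise disjoint subfamily $\{Q_j\}$ such that the cubes $3Q_j$ cover the union of the original family.

\subsection{The weight classes}
We use the notation of \cite{S}.

\begin{definition}
Let $1<p,q<\infty$. The classes $A_p^*$ and $A_{p,q}^*$ consist of the weights for which the respective quantities
\begin{align*}
[w]_{A_p^*}&=\sup_Q\frac{\|w\chi_Q\|_{L^{1,\infty}}}{|Q|}\,\avg{w^{1-p'}}_Q^{p-1},\\
[w]_{A_{p,q}^*}&=\sup_Q\left(\frac{\|w^q\chi_Q\|_{L^{1,\infty}}}{|Q|}\right)^{\frac1q}\avg{w^{-p'}}_Q^{\frac1{p'}}
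\end{align*}
are finite.
\end{definition}

If $s=1+\frac q{p'}$, then $q(1-s')=-p'$, and hence
\begin{equation}\label{eq:classes}
[w]_{A_{p,q}^*}^q=[w^q]_{A_s^*}.
\end{equation}

\begin{remark}\label{rem:deg}
If $w=0$ a.e.\ or $w=\infty$ a.e., the inequalities in both theorems are trivial. For any other weight in either class, the two factors in the definition are positive on all large cubes centered at the origin, and so both are finite there. In proving sufficiency we may therefore assume that $0<w<\infty$ and that the dual weight, $w^{1-p'}$ or $w^{-p'}$, is locally integrable.
\end{remark}

\section{Necessary Conditions}\label{sec:nec}

One computation covers both operators. For Theorem~\ref{thm:main}, apply the following with $\alpha=0$ to the weight $w^{1/p}$, and use \eqref{eq:classes} with $q=s=p$.

\begin{theorem}
Let $0\le\alpha<n$, $p>1$ and $\frac1q=\frac1p-\frac\alpha n>0$. If \eqref{eq:frac} holds for all $f\in L^p(w^p)$, then $[w]_{A_{p,q}^*}\le C$.
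\end{theorem}

\begin{proof}
Given a cube $Q$ and $N>0$, take $f=\min(w^{-p'},N)\chi_Q$. Then $f^pw^p\le f$ everywhere, and $M_\alpha f\ge|Q|^{\frac\alpha n-1}\int_Qf\,dx$ on $Q$. By \eqref{eq:frac},
\[
|Q|^{\frac\alpha n-1}\|w\chi_Q\|_{L^{q,\infty}}\int_Qf\,dx\le C\left(\int_Qf\,dx\right)^{\frac1p}.
\]
The integral is finite and $1-\frac\alpha n=\frac1q+\frac1{p'}$, so
\[
\left(\frac{\|w^q\chi_Q\|_{L^{1,\infty}}}{|Q|}\right)^{\frac1q}\avg{\min(w^{-p'},N)}_Q^{\frac1{p'}}\le C,
\]
the left side being zero if the integral vanishes. Now let $N\to\infty$.
\end{proof}

\section{Sufficiency}\label{sec:suff}

The next two results complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:frac}. The powers of the characteristics agree with those in \cite[Section~4]{S}, once the values of $[\sigma]_{RH}$ computed in that paper are substituted.

\begin{theorem}\label{thm:suff}
Let $1<p<\infty$ and $w\in A_p^*$. Every $f\in L^p(w)$ satisfies
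\[
\|w^{\frac1p}Mf\|_{L^{p,\infty}}\lesssim[w]_{A_p^*}^{\frac1{p-1}}\|f\|_{L^p(w)}.
\]
\end{theorem}

\begin{proof}
Assume that $f\ge0$ and that $w$ is as in Remark~\ref{rem:deg}. Put
\[
\sigma=w^{1-p'},\qquad K=2\cdot3^{np}[w]_{A_p^*},\qquad H=K\big(M_\sigma^c(f/\sigma)\big)^{p-1},
\]
and for $\lambda>0$ let
\[
E_\lambda=\{w^{-\frac1p}<\lambda<Mf\},\qquad G_\lambda=\{w\le\lambda^{1-p}H\}=\{\lambda\le H^{p'-1}\sigma\}.
\]
We claim that
\begin{equation}\label{eq:level}
|E_\lambda|\le\lambda\int_{G_\lambda}H\,dx.
\end{equation}

Let $Q$ be a cube with $\avg f_Q>\lambda$. For $x\in Q$, the cube centered at $x$ with twice the side length of $Q$ contains $Q$ and lies in $3Q$. Hence $M_\sigma^c(f/\sigma)(x)\ge\lambda|Q|/\sigma(3Q)$. Together with the $A_p^*$ condition on $3Q$, this gives
\[
t:=\frac{2\|w\chi_{3Q}\|_{L^{1,\infty}}}{|Q|}\le K\left(\frac{|Q|}{\sigma(3Q)}\right)^{p-1}\le\lambda^{1-p}H(x),\qquad x\in Q.
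\]
By the definition of the weak norm, $|\{x\in Q:w(x)>t\}|\le|Q|/2$. All other points of $Q$ lie in $G_\lambda$, so $|Q\cap G_\lambda|\ge|Q|/2$ and
\begin{equation}\label{eq:cube}
\|w\chi_{3Q}\|_{L^{1,\infty}}=\frac{t|Q|}2\le\lambda^{1-p}\int_{Q\cap G_\lambda}H\,dx.
\end{equation}

A compact set $F\subset E_\lambda$ is covered by finitely many cubes with $\avg f_Q>\lambda$. Among them, the Vitali lemma selects disjoint cubes $Q_j$ with $F\subset\bigcup_j3Q_j$. Since $w>\lambda^{-p}$ on $F$, \eqref{eq:cube} yields
\[
|F|\le\sum_j\lambda^p\|w\chi_{3Q_j}\|_{L^{1,\infty}}\le\lambda\int_{G_\lambda}H\,dx.
\]
Taking the supremum over $F$ proves \eqref{eq:level}.

Now integrate \eqref{eq:level} against $d\lambda/\lambda$. By Tonelli's theorem, \eqref{eq:max} and the identity $\sigma^{1-p}=w$,
\[
\int_\rn\log^+(w^{\frac1p}Mf)\,dx=\int_0^\infty|E_\lambda|\,\frac{d\lambda}\lambda\le\int_\rn H^{p'}\sigma\,dx\lesssim[w]_{A_p^*}^{p'}\int_\rn f^pw\,dx.
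\]
The left side is at least $|\{w^{1/p}Mf>e\}|$. Replacing $f$ by $ef/\tau$ gives \eqref{eq:mult} with $C\lesssim[w]_{A_p^*}^{p'}$, which is the assertion.
\end{proof}

\begin{theorem}
Let $\alpha,p,q$ be as in Theorem~\ref{thm:frac}, and let $w\in A_{p,q}^*$. Every $f\in L^p(w^p)$ satisfies
\[
\|wM_\alpha f\|_{L^{q,\infty}}\lesssim[w]_{A_{p,q}^*}^{1+\frac{p'}q}\|f\|_{L^p(w^p)}.
\]
\end{theorem}

\begin{proof}
We may assume that $0<w<\infty$, that $f\ge0$, and that $\varphi=f^pw^p$ has integral $1$. Set
\[
\theta=\frac\alpha n,\qquad s=1+\frac q{p'}=q(1-\theta),\qquad g=(\varphi w^{-q})^{\frac1s}.
\]
Then $\|g\|_{L^s(w^q)}=1$, and $f=g^{1-\theta}\varphi^\theta$ because $\frac1q+\theta=\frac1p$. On any cube $Q$, H\"older's inequality gives
\[
|Q|^\theta\avg f_Q\le\avg g_Q^{1-\theta}\left(\int_Q\varphi\,dx\right)^\theta\le\avg g_Q^{1-\theta}.
\]
Thus $(M_\alpha f)^q\le(Mg)^s$. By \eqref{eq:classes}, Theorem~\ref{thm:suff} applies to the weight $w^q$ with exponent $s$, and so
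\[
\|wM_\alpha f\|_{L^{q,\infty}}^q\le\|w^q(Mg)^s\|_{L^{1,\infty}}\lesssim[w^q]_{A_s^*}^{s'}=[w]_{A_{p,q}^*}^{qs'}.
\]
Since $s'=1+\frac{p'}q$, the proof is complete.
\end{proof}

\begin{remark}
The usual proof of \eqref{eq:max} rests on the Besicovitch covering lemma. One can use instead the weighted dyadic maximal theorem \cite[Theorem~15.1]{LN}, which is the version used in \cite{S} and has constant $p'$. For a dyadic lattice $\mathcal D$, follow the proof of Theorem~\ref{thm:suff} with $M^{\mathcal D}$ and $M_\sigma^{\mathcal D}$ in place of $M$ and $M_\sigma^c$, with $Q$ in place of $3Q$, and with $K=2[w]_{A_p^*}$. To obtain \eqref{eq:level}, exhaust $\{Q\in\mathcal D:\avg f_Q>\lambda\}$ by finite families and sum \eqref{eq:cube} over the maximal cubes of each. The result is the dimension-free bound
\[
\|w^{\frac1p}M^{\mathcal D}f\|_{L^{p,\infty}}\le e\,p'\,\big(2[w]_{A_p^*}\big)^{\frac1{p-1}}\|f\|_{L^p(w)}.
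\]
This also implies Theorem~\ref{thm:suff}, since there are $3^n$ lattices $\mathcal D_j$ with $Mf\lesssim\max_jM^{\mathcal D_j}f$ \cite{LN}.
\end{remark}

\end{document}
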